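\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Tits balls and locally connected boundaries]{Tits balls and locally connected boundaries of CAT(0) groups and of cube complexes with no 3-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group with a rank one element act geometrically on a CAT(0) space $X$. We show that $\partial X$ is locally connected iff the complement of every closed Tits ball of radius less than $\pi$ is path connected. If $X$ is a cube complex with no 3-flats, of any dimension, it is enough that these complements be connected. For such complexes local connectivity is also equivalent to a combinatorial condition on walls, and it depends only on the coarse median structure. This extends the Bestvina--Mess criterion from hyperbolic groups to all cocompact cube complexes with no 3-flats.
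\end{abstract}

\maketitle

\section{Introduction}

This paper characterizes the CAT(0) groups of rank one whose boundary, for a given action, is locally connected. The model is a theorem of Bestvina and Mess \cite{BM}: the boundary of a one-ended hyperbolic group is locally connected if no point separates it. Once flats are present, points are too small to detect the failure of local connectivity. We show that the right substitute for a point is a ball of radius less than $\pi$ in the Tits metric.

Earlier work treats particular families. Mihalik and Ruane \cite{MR} found amalgams all of whose boundaries are non-locally connected. For right-angled Coxeter groups, Mihalik, Ruane and Tschantz \cite{MRT} expressed this obstruction as a \emph{virtual factor separator} in the presentation graph. They also introduced filters, with which they proved local connectivity under stronger hypotheses. Camp and Mihalik \cite{CM} showed that, apart from an elementary product case, a virtual factor separator is the only obstruction when there are no 3-flats. Hruska and Ruane \cite{HR} settled the case of isolated flats, where the obstruction is a splitting over an infinite index subgroup of a flat. Filters have since been applied to other boundaries of Coxeter groups \cite{CL,Mu}.

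In both \cite{CM} and \cite{HR} the obstruction is a separating subset of the boundary which lies in a Tits ball of radius $\pi/2$. The proofs that there is no other obstruction use a Coxeter presentation or relative hyperbolicity. We assume neither.

Section 2 contains the facts about walls that we need. In Section 3 we prove the following theorem, which has no hypothesis on flats. Here $B(\eta,\theta)$ is the closed Tits ball of radius $\theta$ about $\eta$, while topological terms refer to the cone topology.

\begin{thm}\label{general}
Suppose $G$ acts geometrically on a CAT(0) space $X$, contains a rank one element and is not virtually cyclic. Then $\partial X$ is locally connected iff $\partial X-B(\eta,\theta)$ is path connected for all $\eta\in\partial X$ and $\theta<\pi$.
\end{thm}

To match \cite{BM} one must replace ``path connected'' by ``connected''. This is much harder. Connectedness lets one push a path away from the base point with an angular error that tends to zero, but at no specified rate, and inside a flat such errors can add up to a spiral. In Section 4 we show how to keep them from adding up, and prove the main theorem. Condition $(\ddagger)$ is a statement about counting walls, given in Definition \ref{ddag}.

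\begin{thm}\label{main}
Suppose $G$ is not virtually cyclic and acts geometrically on an essential CAT(0) cube complex $X$ with no 3-flats.
\begin{enumerate}
\item If $X$ is reducible, then $\partial X$ is the join of the boundaries of two hyperbolic cube complexes, and is locally connected iff both of them are.
\item If $X$ is irreducible, the following are equivalent:
\begin{enumerate}
\item $\partial X$ is locally connected;
\item no closed Tits ball of radius less than $\pi$ separates $\partial X$;
\item $X$ satisfies $(\ddagger)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}\label{median}
Suppose $X$ and $X'$ are as in Theorem \ref{main}(2), and some quasi-isometry $X\to X'$ preserves medians up to bounded error. Then $\partial X$ is locally connected iff $\partial X'$ is.
\end{cor}

Passing to the essential core does not change the boundary \cite{CS}, so essentiality costs nothing. Thus Theorem \ref{main} covers every cocompact CAT(0) square complex, special or not, and the Davis complexes of all the groups in \cite{CM}. It concerns the cubical metric only, whereas \cite{CM} treats all geometric actions of its groups. We do not decide whether local connectivity is independent of the action in general.

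Section 5 has two applications. One is a link condition for square complexes. The other treats all actions of relatively hyperbolic CAT(0) groups with one-ended peripheral subgroups and no peripheral splitting.

\section{Preliminaries}

We refer to \cite{CS} for cube complexes. In this section $X$ is a CAT(0) cube complex of dimension $n$ with a geometric group action and no 3-flats, and $d$ is its CAT(0) metric. Constants in $O(\cdot)$ depend only on $X$.

Hyperplanes are called \emph{walls}. A half-space is the convex subcomplex spanned by the vertices on one side of a wall. We write $\W(U,V)$ for the set of walls that separate $U$ from $V$. A wall \emph{cuts} a subcomplex if it separates two of its vertices. Two walls cross iff all four intersections of their half-spaces are nonempty. Two sets of walls \emph{cross} if each wall of one crosses each wall of the other.

For vertices $u,v$, order $\W(u,v)$ by putting $g<h$ if $g$ separates $u$ from $h$. Incomparable walls cross, so by Dilworth's theorem every subset of $\W(u,v)$ is a union of $n$ chains. The down-sets of $\W(u,v)$ are the sets $\W(u,x)$, for $x$ a vertex of the convex hull $I(u,v)$. If $A,A'$ are both up-sets or both down-sets, then $A-A'$ crosses $A'-A$.

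\begin{defn}
For $E\subset\W(u,v)$, let $\nm E$ be the CAT(0) distance between the images of $u$ and $v$ in the cube complex $X_E$ dual to $E$.
\end{defn}

Another choice of $u,v$ only reverses the order in some direct factors of $X_E$, so $\nm E$ depends only on $E$. We have $\nm{\W(u,v)}=d(u,v)$. For a convex subcomplex $Q$, the point of $Q$ nearest to a vertex $v$ is its gate, so $\nm{\W(v,Q)}=d(v,Q)$.

\begin{lemma}\label{norm}
Let $E=E_1\sqcup E_2\subset\W(u,v)$.
\begin{enumerate}
\item $|E|/\sqrt n\le\nm E\le|E|$, and $\nm E\le\nm{E_1}+|E_2|$.
\item $\nm{E_1}^2+\nm{E_2}^2\le\nm E^2$.
\item If $E_1$ is a down-set of $E$, then $\nm E\le\nm{E_1}+\nm{E_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequalities compare the $\ell^1$ and $\ell^2$ metrics. For the rest of (1) it suffices to take $E_2=\{h\}$. Every wall below $h$ is below every wall above $h$. So at some moment the geodesic of $X_{E_1}$ has finished all edges dual to the former and has begun none dual to the latter. Insert a unit segment crossing $h$ there. Item (2) holds because $X_E\to X_{E_1}\times X_{E_2}$ is 1-Lipschitz. Item (3) is the triangle inequality.
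\end{proof}

Three mutually crossing long chains of walls span a large Euclidean box. Since $X$ is cocompact with no 3-flats, there is a number $N$ such that no three mutually crossing sets of walls, each lying in some $\W(u,v)$, all have $N$ or more elements.

\begin{defn}
A set $E\subset\W(u,v)$ is \textbf{thin} if it does not contain two crossing subsets with $N$ elements each.
\end{defn}

So $E$ is thin whenever it crosses $N$ walls of some $\W(u',v')$.

\begin{lemma}\label{thin}
Suppose $E$ is thin.
\begin{enumerate}
\item If $E_1$ is a down-set of $E$, the geodesic across $X_E$ passes within $O(1)$ of the vertex determined by $E_1$. Hence $\nm E=\nm{E_1}+\nm{E-E_1}+O(1)$.
\item List $E$ compatibly with its order. Among any $n(2N+1)$ consecutive walls there is one that is comparable with all but $O(1)$ walls of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D_s$ be the set of walls crossed by the geodesic before time $s$. The sets $D_s-E_1$ and $E_1-D_s$ cross, so one has fewer than $N$ elements. The first starts empty and the second ends empty, and each changes by at most $n$ walls at a time. So at some time both have at most $N+n$ elements.

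(2) Take the middle wall $h$ of a chain of length $2N+1$ among the given walls. A wall listed before them which is not below $h$ crosses the lower half of the chain, so there are fewer than $N$ such walls. The same holds for walls listed after them.
\end{proof}

\section{CAT(0) spaces and Tits balls}

Let $G$ and $X$ be as in Theorem \ref{general}, with base point $o$. We use \cite{BH} for CAT(0) geometry. Tits distances less than $\pi$ are the limits of the increasing comparison angles between rays, and closed Tits balls are closed in the cone topology. We write $\Lambda U$ for the limit set of $U\subset X$ in $\partial X$.

Given $r>0$ and $a,b\in X\cup\partial X$ outside the $r$-ball about $o$, let $r\rho_r(a,b)$ be the distance between the points of $[o,a]$ and $[o,b]$ at distance $r$ from $o$. The sets $\{\zeta:\rho_r(\zeta,\xi)\le\kappa\}$ form a basis of closed neighborhoods of $\xi\in\partial X$.

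We use the following facts from \cite{Ham}; see also \cite{BF}. The space $\partial X$ is perfect and every $G$-orbit in it is dense. An end of a rank one axis is joined to every other point of $\partial X$ by a geodesic line. A rank one axis is contracting. Consequently, if its ends are $u^\pm$, there is $D$ such that for each $x\in X$ one of the rays $[x,u^\pm)$ passes within $D$ of $o$. Fix such an axis.

\begin{prop}\label{nec}
If $\theta<\pi$ and $\partial X-B(\eta,\theta)$ is disconnected, then $\partial X$ is not locally connected.
\end{prop}

\begin{proof}
Write the complement as a disjoint union of two nonempty open sets, and choose translates $u,u'$ of $u^+$, one in each. Both are joined to $\eta$ by lines. Let $x_j\to\eta$ along the line to $u$. The two lines are asymptotic, so the rays $[x_j,u)$ and $[x_j,u')$ all meet a fixed bounded set. Choose $g_j\in G$ with $g_jx_j$ bounded. After passing to a subsequence, $g_jx_j$ converges, and $g_ju$ and $g_ju'$ converge to the same point $\xi$.

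A connected set containing $g_ju$ and $g_ju'$ contains $g_j\zeta$ for some $\zeta\in B(\eta,\theta)$. Since $\angle_{x_j}(\eta,u)=\pi$, we have $\angle_{x_j}(u,\zeta)\ge\pi-\theta$. So at time $1$ the rays from $g_jx_j$ to $g_ju$ and $g_j\zeta$ are a definite distance apart. Such connected sets cannot shrink to $\xi$.
\end{proof}

\begin{prop}\label{suff}
Suppose that for all $\eta$ and $\theta<\pi$, any two points of $G\{u^\pm\}$ outside $B(\eta,\theta)$ lie in a compact connected subset of $\partial X-B(\eta,\theta)$. Then $\partial X$ is locally connected.
\end{prop}

\begin{proof}
Fix $r,\kappa,D'>0$ and a finite set $F\subset G\{u^\pm\}$. We claim the following holds when $d(x,o)$ is large. If $e,e'\in F$ and the rays $[x,e)$, $[x,e')$ pass within $D'$ of $o$, then $e$ and $e'$ lie in a connected set $K$ such that every ray from $x$ to $K$ is within $\kappa r$ of $[x,o]$ at time $r$.

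Otherwise take counterexamples $x_j\to\eta\in\partial X$ with $e,e'$ fixed. Then $\eta$ is joined to $e$ and $e'$ by lines. So there is a compact connected $K\ni e,e'$ missing $B(\eta,\pi-\kappa)$. By compactness and monotonicity, there is $s$ such that for every $\zeta\in K$ the comparison angle at $o$ between the time $s$ points of $[o,\eta)$ and $[o,\zeta)$ exceeds $\pi-\kappa$. For large $j$ this remains true with $[o,x_j]$ in place of $[o,\eta)$. It then holds for $x_j$ itself and every later point $z$ of $[o,\zeta)$. So the comparison angle at $x_j$ between $o$ and $z$ is less than $\kappa$. Letting $z\to\zeta$ gives a contradiction, and the claim follows.

Now let $\xi,\zeta\in\partial X$ have rays from $o$ that are within $1$ of each other at a large integer time $t$. For each integer $i\ge t$ choose $g_i\in G$ with $g_io$ uniformly close to the time $i$ point of $[o,\zeta)$. Choose $e_i\in g_i\{u^\pm\}$ so that $[o,e_i)$ passes within $D$ of $g_io$. Then $e_i\to\zeta$. Apply the claim with $x=g_i^{-1}o$, where $F$ and $D'$ depend only on the action. It joins $e_i$ to $e_{i+1}$ by a connected set on which $\rho_r(\cdot,\xi)\le2\kappa$. Do the same along $[o,\xi)$, starting from the same $g_t$ and $e_t$. The closure of the union of all these sets is connected, contains $\xi$ and $\zeta$, and satisfies the same bound.
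\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
One direction is Proposition \ref{suff}. The other follows from Proposition \ref{nec}, since a connected open subset of a locally connected compact metric space is path connected.
\end{proof}

\section{Local connectivity and the steering construction}

If $X$ is reducible in Theorem \ref{main}, it has two unbounded factors, each cocompact with no 2-flat, and hence hyperbolic. A join of nonempty compact metric spaces is locally connected iff both are. This proves (1).

For the rest of the section $X$ is as in (2), and $o$ is a vertex. By \cite{CS}, $G$ has a rank one element, so (a) implies (b) by Proposition \ref{nec}.

\begin{defn}\label{ddag}
Let $Q$ be a convex subcomplex and $y,z$ vertices. A wall of $\W(y,z)$ is \textbf{good} if it separates $z$ from $Q$, and \textbf{bad} otherwise. Let $\df_Q(y,z)$ be the number of bad walls. We say $z$ is \textbf{$\eps$-above} $y$ if
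\[
\df_Q(y,z)+1\le\eps\,|\W(y,z)|.
\]
The complex $X$ satisfies $(\ddagger)$ if for every $\eps>0$ there is $\eps'>0$ such that for every $M$ there is $T$ with this property. Whenever $d(y,Q)\ge T$, any two vertices that are $\eps'$-above $y$ and within $M$ of $y$ are joined by an edge path whose vertices are $\eps$-above $y$ and within $T$ of $y$.
\end{defn}

\subsection*{Exits}
Two disjoint walls are \emph{strongly separated} if no wall crosses both. An \textbf{exit} is a triple of half-spaces $H\subset H'\subset H''$ whose middle wall is strongly separated from the other two. We denote it by $H$, and say it \emph{avoids} any set disjoint from $H''$.

A wall that crosses the middle wall cuts neither $H$ nor the complement of $H''$. So all geodesics from outside $H''$ to $H$, in either the CAT(0) or the edge metric, cross the middle wall in one bounded set, the \emph{neck}. A wall that cuts $H$ lies inside $H'$. So if the exit avoids $Q$ and $y$, then $\df_Q(y,\cdot)$ is constant on $H$. The exit has \emph{size $D$ at $v$} if $H$ and the whole neck are within $D$ of $v$.

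\begin{lemma}\label{exits}
For every $M$ there is $D$ with the following property. Suppose a half-space $H_0$ is within $M$ of a vertex $v$, and $Q$ is a convex subcomplex, possibly empty, with $d(v,Q)\ge D$. Then $H_0$ contains an exit of size $D$ at $v$ which avoids $Q$ and any two given vertices.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.1]{CS} and the Double Skewering Lemma of \cite{CS}, there are $g\in G$ and a half-space $H_1\supset gH_1$ with strongly separated walls. The half-spaces $g^jH_1$ are exits with necks a bounded distance from $g^jo$, so they converge to the attracting point $g^+$.

Double skewering also gives an element carrying $H_0$ properly into itself. So the set of points of $\partial X$ that are not limits of the complement of $H_0$ is open and nonempty. It contains four translates of $g^+$. Hence $H_0$ contains four exits whose outer half-spaces are disjoint and have pairwise strongly separated walls.

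The gate of one outer half-space on another is a single vertex, and a convex subcomplex meeting both contains this vertex. So for $D$ large, $Q$ meets at most one of the four, and one exit avoids $Q$ and the given vertices. There are finitely many orbits of pairs $(v,H_0)$, so $D$ is uniform.
\end{proof}

\begin{lemma}\label{btoc}
Condition (b) implies $(\ddagger)$.
\end{lemma}

\begin{proof}
Let $z,z'$ be $\eps'$-above $y$, within $M$ of $y$, and far from $Q$. Choose exits $H,H_*$ of size $O(1)$ at $z,z'$ that avoid $Q$ and $y$. For $w\in H$ we have $\df_Q(y,w)\le\df_Q(y,z)+O(1)$ and $|\W(y,w)|\ge|\W(y,z)|-O(1)$. So if $\eps'$ is a small multiple of $\eps$, all vertices of $H$, and of a shortest edge path from $z$ to $H$, are $\eps$-above $y$. The same holds for $z'$ and $H_*$. It remains to join $H$ to $H_*$.

Suppose no $T$ works. After translating and passing to a subsequence, we have counterexamples with $y,z,z',H,H_*$ fixed and $d(y,Q_j)\to\infty$. We may assume that the functions $f_j=d(\cdot,Q_j)-d(y,Q_j)$ converge to a convex 1-Lipschitz function $f$. We may also assume that the geodesics from $y$ to $Q_j$ converge to a ray $c_\eta$, where $c_\zeta$ denotes the ray from $y$ to $\zeta$. Then $f(c_\eta(s))=-s$.

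Geodesics from $H$ to $Q_j$ pass through the neck, so $f-d(y,\cdot)$ is bounded on $H$. Hence $\Lambda H$ is at Tits distance at least $\pi$ from $\eta$, and so is $\Lambda H_*$.

Fix a small $\eps_1>0$ and a large $C$, and put
\[
E=\{w\in X: f(w)>(1-\eps_1)d(y,w)+C\}.
\]
Choose $\theta<\pi$ with $2\cos(\theta/2)<\eps_1$. Let $\zeta\notin B(\eta,\theta)$. For large $s$ the midpoint of $c_\eta(s)$ and $c_\zeta(s)$ is within $s\cos(\theta/2)$ of $y$. By convexity $f(c_\zeta(s))\ge(1-2\cos(\theta/2))s$, so $c_\zeta$ enters $E$. Again by convexity, a ray from $y$ that enters $E$ stays there. As $E$ is open, the path component of $E$ containing the tail of $c_\zeta$ is a locally constant function of $\zeta$. By (b) it is constant.

A ray in $H$ is asymptotic to some such $c_\zeta$, along which $f-(1-\eps_1)d(y,\cdot)\to\infty$, so its tail is in the same component. Thus a path in $E$ joins $H$ to $H_*$. Replace it by a nearby edge path. For large $j$, its vertices $w$ satisfy $f_j(w)\ge(1-\eps_1)d(y,w)+C/2$.

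By Lemma \ref{norm}(3), the good walls of $\W(y,w)$ have norm at least $f_j(w)$. By Lemma \ref{norm}(2), the bad walls then have norm at most $\sqrt{2\eps_1}\,d(y,w)$. So for suitable $\eps_1$ and $C$ every such $w$ is $\eps$-above $y$. This is a contradiction.
\end{proof}

From now on assume $(\ddagger)$.

\begin{lemma}\label{conn}
Every half-space $H$ contains a half-space $H^-$ such that $\Lambda H^-$ lies in one component of $\Lambda H$.
\end{lemma}

\begin{proof}
Let $Q$ be the complementary half-space, and let $H^-\subset H$ be an exit avoiding $Q$ and very far from $Q$. All vertices of $H^-$ have the same gate $q\in Q$. So a ray from $q$ to $\Lambda H^-$ crosses no wall that cuts $Q$.

Say that a ray from $q$ is \emph{attached} to a vertex $v$ if it passes within $O(1)$ of $v$ and afterwards crosses $O(1)$ walls that cut $Q$. Every vertex far from $Q$ has an attached ray: use an exit at $v$ avoiding $Q$. Such rays end in $\Lambda H$.

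Suppose $\Lambda H=V_0\sqcup V_1$, where both sets are closed and meet $\Lambda H^-$. Call $v$ \emph{mixed} if rays ending in $V_0$ and in $V_1$ are attached to $v$ or its neighbors. Join far points of two rays to $V_0\cap\Lambda H^-$ and $V_1\cap\Lambda H^-$ by an edge path through $H^-$. This path contains a mixed vertex far from $Q$.

Given a mixed vertex $v$ far from $Q$, go a fixed large distance along its two rays and apply $(\ddagger)$ with $\eps=1/4$. The resulting path contains a mixed vertex $v'$, and $|\W(v',Q)|>|\W(v,Q)|$. So there are infinitely many mixed vertices. A limit of them lies in $V_0\cap V_1$, a contradiction. Since components and quasi-components of a compact metric space agree, we are done.
\end{proof}

\subsection*{The frontier}
Suppose that $\partial X$ is not locally connected. Then there are $\xi$, $r$, a number $0<\delta<1/10$ and points $\zeta_j\to\xi$, none of them in the component of $\xi$ in
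\[
V=\{\zeta\in\partial X:\rho_r(\zeta,\xi)\le12\delta\}.
\]
For each $j$ write $V=V_0\sqcup V_1$, with both sets closed, $\xi\in V_0$ and $\zeta_j\in V_1$. Choose $t_0=t_0(j)\to\infty$ so that $[o,\xi)$ and $[o,\zeta_j)$ are within $1$ at time $t_0$. We suppress $j$, and always take it large.

Let $U$ be the set of vertices $v$ with $d(o,v)\ge t_0/4$ and $\rho_r(v,\xi)\le11\delta$. For $v\in U$ choose an exit $H_v$ of size $D=O(1)$ at $v$ that avoids $o$. Then $\Lambda H_v\subset V$. Choose $H_v^-$ by Lemma \ref{conn}; by cocompactness it can be taken within $O(1)$ of $v$. Give $v$ the \emph{color} $i$ for which $\Lambda H_v^-\subset V_i$.

Let $Y$ be the set of vertices of $U$ with a neighbor in $U$ of the other color. The set $Y$ is finite, since a limit point would lie in $V_0\cap V_1$. Vertices far along $[o,\xi)$ have color $0$, and those far along $[o,\zeta_j)$ have color $1$. So there is $y\in Y$ with
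\[
t:=d(o,y)\ge t_0-O(1),\qquad \rho_r(y,\xi)\le\delta.
\]
We will start at $y$ and go to infinity inside $Y$.

\begin{lemma}\label{move}
For every $\eps>0$ there is $T(\eps)$, independent of $j$, such that the following holds. If $z\in Y$, $d(z,Q)\ge T(\eps)$, and all vertices within $T(\eps)$ of $z$ lie in $U$, then some $z'\in Y$ within $T(\eps)$ of $z$ is $\eps$-above $z$.
\end{lemma}

\begin{proof}
Let $v\in U$, and let $w\in U\cap H_v^-$ be more than $D$ from the complement of $H_v^-$. That complement is convex and contains $o$, and geodesics from $o$ to $H_w$ pass within $D$ of $w$. So $H_w\subset H_v^-$, and $w$ has the color of $v$.

Apply this to $z$ and to its neighbor of the other color. By Lemma \ref{exits} we get two exits of size $O(1)$ at $z$, avoiding $Q$ and $z$, whose vertices in $U$ have colors $0$ and $1$ respectively. On them $\df_Q(z,\cdot)=O(1)$. So each contains a vertex that is $\eps'$-above $z$, at a distance from $z$ bounded in terms of $\eps'$. The path given by $(\ddagger)$ changes color somewhere.
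\end{proof}

Iterating the lemma with a fixed $Q$ gives a \textbf{run from $Q$}: a sequence $z_0,z_1,\dots$ in $Y$ with steps at most $T(\eps)$. If the first $i$ steps cross $S$ walls in total, then $|\W(z_i,Q)|\ge|\W(z_0,Q)|+(1-2\eps)S$. So for small $\eps$,
\begin{equation}\label{run}
\df_Q(z_0,z_i)\le3\eps\,|\W(z_0,z_i)|.
\end{equation}
If $|\W(z_0,Q)|\ge\sqrt n\,T(\eps)$, the run continues as long as it stays well inside $U$.

\subsection*{Choice of speeds}
Put $\delta_0=\delta/(5\sqrt n)$ and $\delta_1=(1-\cos\delta_0)/3$. Choose $\mu>0$ and $\tau>0$ small in terms of $\delta$ and $n$. Then choose $c>0$ and $\eps>0$ small in terms of $\delta$, $n$ and $\mu$.

Write $\W(o,y)$ as a union of $n$ chains. In each chain with more than $\lceil\tau t\rceil$ walls, mark the wall that has exactly $\lceil\tau t\rceil$ walls above it in the chain. At least one wall is marked. Let $P$ be the down-set generated by the marked walls, and let $x$ be the vertex with $\W(o,x)=P$. Then $|\W(x,y)|=O(\tau t)$.

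Fix a nonprincipal ultrafilter on the indices $j$, and let $Z$ be the ultralimit of $(X,d/t,o)$. We use the same letters for points and their limits. By \cite[Theorem C]{Kl}, the CAT(0) space $Z$ has geometric dimension at most $2$. So its spaces of directions have dimension at most $1$, and in them every geodesic triangle of perimeter less than $2\pi$ is a tripod.

A \textbf{leg} is a sequence $A$, indexed by $j$, of thin up-sets of $P$. Its \emph{size} is $[A]=\lim|A|/t$, and it is \emph{long} if $[A]\ge\delta/5$. Let $x_A$ be the vertex with $\W(o,x_A)=P-A$. If $[A]>0$, put $\varphi(A)=\angle_x(o,x_A)$, measured in $Z$. Since $d(o,x_A)\le d(o,x)$, this angle is at most $\pi/2$. If $[A\cap A']>0$, the segments $[x,x_A]$ and $[x,x_{A'}]$ of $Z$ begin together by Lemma \ref{thin}(1), so $\varphi(A)=\varphi(A')$.

\begin{lemma}\label{legs}
There are at most two legs $A_i$ of positive size, and a number $c_1>0$, such that every long leg $A$ has $[A\cap A_i]\ge c_1$ for some $i$, and the numbers $\alpha_i=\cos\varphi(A_i)$ satisfy $\sum\alpha_i^2\le1$.
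\end{lemma}

\begin{proof}
Take a maximal family of long legs whose pairwise intersections have size less than $\delta/20$. If it had three members, removing from each the other two would leave three large mutually crossing sets. So it has at most two. Every long leg meets one of them in size at least $\delta/20$.

Suppose there are two. If $[A_1\cap A_2]=0$, then $[x,x_{A_1}]$ and $[x,x_{A_2}]$ span a rectangle in $Z$. So $\varphi(A_1)+\varphi(A_2)\ge\pi/2$, as required. Otherwise replace both by $A_1\cap A_2$. This works because $A\cap A_i$ and $A_1\cap A_2$ are up-sets of the thin set $A_i$, so one contains all but $N$ walls of the other.
\end{proof}

Finally choose $\tau'>0$ small in terms of all the constants above, and put
\[
\ell_k=(1+c)^k\tau't .
\]

\subsection*{Steering}
A \textbf{guard} is a half-space that does not contain $o$, together with a \emph{speed} $\alpha\in[0,1]$. The \emph{depth} of a vertex in a guard is the number of walls separating it from the complement. We start with at most $n+2$ guards.
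\begin{itemize}
\item The far side of each marked wall is a guard of speed $0$.
\item For each $A_i$, use Lemma \ref{thin}(2) to choose a wall $h_1\in A_i$ that is comparable with all but $O(1)$ walls of $A_i$ and has $3\ell_0+O(1)$ walls of $A_i$ above it. Take a chain $h_1<h_2<\cdots$ in $A_i$ with at least $2\ell_0/n$ walls. The far side of $h_N$ is a guard of speed $\alpha_i$.
\end{itemize}
The vertex $y_0=y$ has depth at least $\mu\ell_0$ in every guard.

Round $k\ge1$ leads from $y_{k-1}$ to a vertex $y_k\in Y$, by making one move for each guard in turn. For a guard $H$ of speed $\alpha$, start at the current vertex $z_0$ and run from the complement of $H$. Stop at the first $z_i$ for which some good wall $h$ of $\W(z_0,z_i)$ has these two properties:
\begin{itemize}
\item the good walls below $h$ have norm at least $(\alpha+\mu)\ell_k$;
\item at least $\mu\ell_k$ good walls lie above $h$.
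\end{itemize}
Then replace $H$ by the far side of $h$, keeping its speed.

By Dilworth's theorem a move crosses $O(\ell_k)$ walls, and only $O(\mu\ell_k)$ if $\alpha=0$. By \eqref{run}, $O(\eps\ell_k)$ of them are bad. The complement of every guard contains $o$, so only bad walls can lower the depth in another guard. As $\eps$ is much smaller than $\mu$, all depths between moves in round $k$ are at least $\mu\ell_k/2$. So each run can be started. Also $y_k$ lies in all present and past guards, and in particular $P\subset\W(o,y_k)$.

\begin{lemma}\label{round}
Let $H_0\supset H_1\supset\cdots$ be the successive positions of a guard of speed $\alpha$, and put $\beta=\sqrt{1-\alpha^2}$. For $k\geq 1$:
\begin{enumerate}
\item There is a set $M_k$ of walls, lying strictly between the walls of $H_{k-1}$ and $H_k$ and separating them, with $\nm{M_k}\ge(\alpha+\mu)\ell_k$.
\item If $E\subset\W(y_{k-1},y_k)$ is thin and has no wall inside $H_{k-1}$, then $\nm E\le(\beta+O(\mu))\ell_k$.
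\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the good walls below $h$. For (2), note that the good walls of this guard's own move lie inside $H_{k-1}$. If $\alpha=0$ then $\beta=1$; we will only use the case $\alpha>0$, and (2) is asserted only in that case. Then at most one other guard has positive speed $\alpha'$, and $\alpha'\le\beta$ by Lemma \ref{legs}.

After discarding $O(\mu\ell_k)$ walls, we may therefore assume that $E$ consists of good walls for the next to last vertex of the run of speed $\alpha'$. Unless $|E|=O(\mu\ell_k)$, Lemma \ref{thin}(2) gives $h\in E$ with between $\mu\ell_k$ and $\mu\ell_k+O(1)$ walls of $E$ above it, and all but $O(1)$ of the others below it. The run had not yet stopped, so the walls below $h$ have norm less than $(\alpha'+\mu)\ell_k$. Now apply Lemma \ref{norm}(1).
\end{proof}

\begin{prop}\label{taut}
For almost every $j$ the following holds. Whenever $y_0,\dots,y_m$ have been constructed, the geodesic $[o,y_m]$ passes within $\delta t$ of $y$.
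\end{prop}

The idea is this. A geodesic that misses $y$ lags behind our sequence in the direction of some guard, and is ahead of it in the complementary direction. Convexity keeps it from slowing down in that direction, so its lead keeps growing. But both end at $y_m$.

\begin{proof}
Suppose that for almost every $j$ there is $m$ such that $\gamma=[o,y_m]$ misses the $\delta t$-ball about $y$. Then $m\ge1$ and $d(x,\gamma)\ge\delta t/2$. Let $u(s)$ be the vertex for which $\W(o,u(s))$ is the set of walls crossed by $\gamma$ before time $s$. It is within $O(1)$ of $\gamma(s)$.

\medskip
\noindent\emph{Step 1: the initial speed of $\gamma$.}
Since $P\subset\W(o,y_m)$, there is a time $\sigma$ at which, writing $u=u(\sigma)$, the sets
\[
A=P-\W(o,u),\qquad B=\W(o,u)-P
\]
have the same number of walls up to $O(1)$. Their union is $\W(x,u)$, so each has at least $\delta t/5$ walls. They cross, so $A$ is a long leg.

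We now work in $Z$. Put $q=x_A$. The triangle $xqu$ is flat with a right angle at $q$. Let $\psi_x,\psi_u$ be its other angles, so $\psi_x+\psi_u=\pi/2$. Put $\varphi_x=\angle_x(o,q)=\varphi(A)$ and $\varphi_u=\angle_u(o,q)$. Both are at most $\pi/2$.

The directions from $x$ to $o$, $q$ and $u$ span a tripod. The side joining the directions to $o$ and $q$ consists of directions tangent to the convex set $I=\lim I(o,x)$. The distance to $I$ from a point of the flat triangle is its distance to $[x,q]$. So the side joining the directions to $q$ and $u$ meets the first side only in the direction to $q$. Hence $\angle_x(o,u)=\varphi_x+\psi_x$. By symmetry $\angle_u(o,x)=\varphi_u+\psi_u$.

The point $x$ is at least $\delta/2$ from $[o,u]$, the point $u$ is at least $\delta_0$ from $[o,x]$, and $d(o,x)\le1$. So the comparison angle of the triangle $oxu$ at $o$ is at least $\delta_0$. Its other two angles sum to at most $\pi-\delta_0$, which gives
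\[
\varphi_x+\varphi_u\le\pi/2-\delta_0 .
\]
Put $\alpha=\cos\varphi_x>0$ and $\beta=\sin\varphi_x$. Then $\cos\varphi_u\ge\sin(\varphi_x+\delta_0)\ge\beta+3\delta_1$. The point of $I$ nearest to $u$ is $q$. By the first variation formula and convexity,
\begin{equation}\label{speed}
d(\gamma(\cdot),I)\text{ has slope at least }\beta+3\delta_1\text{ after }\gamma\text{ passes }u.
\end{equation}

\medskip
\noindent\emph{Step 2: the guard behind which $\gamma$ lags.}
Return to $X$. Choose $i$ with $[A\cap A_i]\ge c_1$. The corresponding guard has speed $\alpha$. Let $H_k$ and $M_k$ be as in Lemma \ref{round}, and let $s_k$ be the time at which $\gamma$ crosses the wall of $H_k$.

As $\tau'$ is much smaller than $c_1$, some wall of $A\cap A_i$ is below $h_1$. So $h_1,\dots,h_N\in A$. A wall of $A$ that is not below $h_N$ either lies above $h_1$ or crosses all of $h_1,\dots,h_N$. There are $O(\ell_0)$ walls of the first kind, since they lie in $A_i$, and fewer than $N$ of the second. Thus $\gamma$ crosses all but $O(\ell_0)$ walls of $A$ between times $\sigma$ and $s_0$. Put
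\[
J_0=\Big[\sigma,\ \sigma+\frac{\delta t}{6\sqrt n}\Big],\qquad J_k=[s_{k-1},s_k]\quad(1\le k\le m).
\]
Then $J_0$ ends before $s_0$.

Let $K_k$ be the smallest convex subcomplex containing $o,y_0,\dots,y_k$. Put
\[
F_k(s)=d(\gamma(s),K_k),\qquad B_k(s)=\W(u(s),K_k).
\]
Each $F_k$ is convex and nondecreasing, and $F_k(s)=\nm{B_k(s)}+O(1)$. For $0\le k<m$, let $v_k$ be the average slope of $F_{k+1}$ on $J_k$, and let $\lambda_k$ be the value of $F_{k+1}$ at the left end of $J_k$.

Only $O((\tau+\tau')t)$ walls cut $K_1$ but not $I(o,x)$. Since $\tau$ and $\tau'$ are small, \eqref{speed} gives, for almost every $j$,
\[
v_0\ge\beta+2\delta_1,\qquad |J_0|\ge\ell_0,\qquad\lambda_0\ge3\ell_0.
\]

\medskip
\noindent\emph{Step 3: the lead grows.}
We prove by induction that for $0\le k<m$,
\begin{equation}\label{ind}
v_k\ge\beta+2\delta_1-\sum_{a<k}\frac{O(1)}{\ell_a},\qquad|J_k|\ge\ell_k,\qquad\lambda_k\ge3\ell_k .
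\end{equation}
The sum is $O(1/(c\tau't))$, which is less than $\delta_1$ for large $j$. Assume \eqref{ind} for some $k\le m-2$, and write $J_k=[a,b]$.

For $s\le s_k$, the vertices $o$, $u(s)$, $y_{k+1}$ and $y_m$ show that $B_{k+1}(s)$ crosses $M_{k+1}$. So $B_{k+1}(s)$ is thin. The set $E(s)=B_{k+1}(s)-B_{k+2}(s)$ is a down-set of it. The walls of $E(s)$ separate $y_{k+1}$ from $y_{k+2}$, and none lies inside $H_{k+1}$. By Lemmas \ref{thin}(1) and \ref{round}(2),
\begin{equation}\label{shift}
F_{k+2}(s)=F_{k+1}(s)-\nm{E(s)}+O(1),\qquad\nm{E(s)}\le(\beta+O(\mu))\ell_{k+2}.
\end{equation}
In particular $F_{k+2}(a)\ge\ell_k$, so $B_{k+2}(a)$ has more than $N$ walls.

The vertices $o$, $u(a)$, $y_{k+2}$ and $u(b)$ show that $B_{k+2}(a)$ crosses $E(b)-E(a)$. Both sets lie in the thin set $B_{k+1}(b)$, so $|E(b)-E(a)|<N$. By \eqref{shift}, the average slope of $F_{k+2}$ on $J_k$ is at least $v_k-O(1)/\ell_k$. By convexity the same bound holds for $v_{k+1}$. This is the first inequality.

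During $J_{k+1}$ the geodesic crosses the walls $M_{k+1}$, which cut $K_{k+2}$. By Lemma \ref{norm}(3) it also crosses a set of walls that do not cut $K_{k+2}$, of norm at least $v_{k+1}|J_{k+1}|-O(1)$. If $|J_{k+1}|<\ell_{k+1}$, Lemma \ref{norm}(2) and $v_{k+1}\ge\beta+\delta_1$ give
\[
\alpha^2\ell_{k+1}^2\le(1-v_{k+1}^2)\ell_{k+1}^2+O(\ell_{k+1})\le(\alpha^2-\delta_1^2)\ell_{k+1}^2+O(\ell_{k+1}).
\]
This is false for large $j$, which proves the second inequality.

Finally, by \eqref{shift} and the choice of $\mu$ and $c$,
\[
\lambda_{k+1}\ge F_{k+2}(b)\ge\lambda_k+(\beta+\delta_1)\ell_k-(\beta+O(\mu))\ell_{k+2}\ge(3+\delta_1/2)\ell_k\ge3\ell_{k+1}.
\]
This completes the induction. But $\gamma\subset K_m$, so $\lambda_{m-1}=0$, contradicting \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We have seen that (a) implies (b), and (b) implies (c) by Lemma \ref{btoc}. Assume (c) holds and (a) fails, and take $j$ as in Proposition \ref{taut}. We show that every round can be carried out.

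Suppose $y_0,\dots,y_k$ have been constructed. If $d(v,w)\le\delta\,d(o,v)$, then $\rho_r(v,w)\le3\delta$. So the proposition gives $\rho_r(y_k,\xi)\le4\delta$ and $d(o,y_k)\ge(1-\delta)t$. Hence all vertices within $\delta\,d(o,y_k)$ of $y_k$ lie in $U$.

For any one guard, the sets $M_1,\dots,M_k$ are disjoint and lie in $\W(o,y_k)$. Therefore
\[
\ell_{k+1}=\ell_1+c(\ell_1+\dots+\ell_k)\le\ell_1+\frac c\mu|\W(o,y_k)|=O\Big(\tau'+\frac c\mu\Big)d(o,y_k).
\]
Round $k+1$ takes place within $O(\ell_{k+1})$ of $y_k$, so it stays well inside $U$, and $y_{k+1}$ is defined. The same estimate shows $d(o,y_k)\to\infty$. This contradicts the finiteness of $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{median}]
Let $\pi_Q$ be the gate map. The number $\df_Q(y,z)$ is the edge distance from $y$ to the median of $y$, $z$ and $\pi_Q z$. A quasi-isometry $f$ that coarsely preserves medians sends each convex subcomplex $Q$ within uniformly bounded Hausdorff distance of a convex subcomplex $Q'$ \cite{Bo}. It coarsely commutes with the gate maps, since $\pi_Qz$ is the vertex of $Q$ that lies between $z$ and every vertex of $Q$.

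So there is $C$ such that if $z$ is $\eps$-above $y$, with $\eps$ small, then every vertex within a given bounded distance of $f(z)$ is $C\eps$-above $f(y)$. The same holds for a quasi-inverse of $f$. Hence $X$ satisfies $(\ddagger)$ iff $X'$ does.
\end{proof}

\section{Two applications}

Condition $(\ddagger)$ can often be read from links. The argument below is the fan construction of \cite{MRT}.

\begin{cor}
Let $X$ be a square complex as in Theorem \ref{main}(2). Suppose that every vertex link remains nonempty and connected when any set of vertices contained in one closed star is removed. Then $\partial X$ is locally connected.
\end{cor}

\begin{proof}
Call an edge at $v\notin Q$ \emph{ascending} if its wall separates its other end from $Q$. Some edge $e$ at $v$ leads toward $Q$, and every other non-ascending edge at $v$ spans a square with $e$. So the ascending edges span a nonempty connected subgraph of the link, and each non-ascending edge spans a square with an ascending one.

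Using these squares, any edge path outside $Q$ can be pushed to a path whose vertices are reached from the old ones by one or two ascending edges. Let $z,z'$ be $\eps$-above $y$ and within $M$ of it. Push a shortest edge path from $z$ to $z'$ in this way $L$ times. On the new path $\df_Q(y,\cdot)=O(M)$, so it is $\eps$-above $y$ for large $L$. The ascending tracks of $z$ and $z'$ are $\eps$-above $y$ as well. Thus $(\ddagger)$ holds.
\end{proof}

For virtually abelian peripheral subgroups, the next result is part of the theorem of Hruska and Ruane \cite{HR}.

\begin{cor}
Suppose $G$ is one-ended, is hyperbolic relative to finitely many proper one-ended subgroups, and has no nontrivial peripheral splitting. Then every CAT(0) boundary of $G$ is locally connected.
\end{cor}

\begin{proof}
By \cite{DH}, the Bowditch boundary $\Sigma$ is connected, locally connected and without cut points. By \cite{Tr}, there is a quotient map $p:\partial X\to\Sigma$ that collapses the limit set of each peripheral coset to a point. These limit sets are connected, as the peripheral subgroups are one-ended.

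The Floyd boundary of $G$ maps onto $\Sigma$ \cite{Ge}, and quasi-geodesics far from the base point have small Floyd length. So two points of $\partial X$ with different images in $\Sigma$ are joined by a line. Hence $B(\eta,\theta)\subset p^{-1}(p(\eta))$ for $\theta<\pi$.

A loxodromic element of $G$ is Morse, so it has rank one. Let $u^\pm$ be the ends of its axis. Each point of $G\{u^\pm\}$ is a whole fiber of $p$. Given two of them other than $\eta$, join their images by a path in $\Sigma-\{p(\eta)\}$. The preimage of this path is compact and connected, and it misses $B(\eta,\theta)$. Now apply Proposition \ref{suff}.
\end{proof}

\section{A final comment}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem \ref{main} do not use the absence of 3-flats. That hypothesis enters in choosing the speeds and, more seriously, in \eqref{shift}. There thinness makes the error in passing from one convex hull to the next bounded, and hence summable over all scales. With a third direction available, the bad walls of a run can carry off a small fraction of the speed at every scale, and $(\ddagger)$ gives no bound on the sum of these fractions. We do not know whether this happens in any cocompact complex, or whether ``path connected'' can be replaced by ``connected'' in Theorem \ref{general}.

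\end{document}
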